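\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\osc}{\mathsf{osc}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\title[The abyss without Gandy selection]{The abyss in Kleene's computability theory without Gandy selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders has shown that, in Kleene's S1-S9 framework, the basic operations of analysis are computable in $\exists^{2}$ for \emph{quasi-continuous} functions, while for the slightly larger class of \emph{cliquish} functions they are computable in none of the comprehension functionals $\Su_{k}^{2}$. The negative half rests on a theorem of Normann and Sanders about the uncountability of the reals, which in turn rests on Gandy selection. We give a short self-contained proof of both halves. Gandy selection is replaced by a maximal partial oracle that sends each real in its domain to a program computing that real \emph{from the oracle itself}. The lower bounds hold for every oracle of type two, and the same proof applies to Baire classes, semi-continuity, and bounded variation.
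\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}
Kleene's schemes S1-S9 (\cite{Kleene,LN}) allow an algorithm to receive an arbitrary real function as input, with no code attached. One may therefore ask the following about any class of functions:
\begin{center}
\emph{which oracle is needed to find a point of continuity, a supremum, or a modulus?}
\end{center}
Sanders shows in \cite{abyss}, extending \cite{abyss0}, that the answer can change drastically between neighbouring classes. His central result is the pair \cite[Theorems 2.3 and 2.5]{abyss}. For quasi-continuous functions, the quantifier $\exists^{2}$ performs all these operations. For cliquish functions, each of them computes a \emph{Cantor realiser}, i.e.\ a solution to the task
\begin{equation}\label{task}
\text{\emph{given $A\subset[0,1]$ and $Y:[0,1]\to\N$ injective on $A$, find $x\in[0,1]\setminus A$,}}
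\end{equation}
and hence none is computable in any $\Su_{k}^{2}$, although $\exists^{3}$ suffices. He calls this gap an \emph{abyss}.

\medskip

The difficulty lies in the word `hence'. That no type two functional solves \eqref{task} is imported from \cite[Theorem 3.14]{betwixt}. The proof there lets $A$ be the set of reals computable in the oracle and \emph{computes} an index for each of them by Gandy selection (\cite{Gandy}). Gandy selection depends on the stage comparison theorem, which is proved with the recursion theorem and a case analysis over pairs of Kleene's schemes (see \cite[\S5.4]{LN}). The recent account in \cite[\S2.1]{choice} obtains its injection in the same way.

\medskip

Our observation is that the indices need not be computable. They are part of the \emph{input} in \eqref{task}, so we may choose them, provided that they are indices relative to that same input. The resulting proof has three steps.
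\begin{itemize}
\item A maximality argument and an induction on computations show that no type two functional solves \eqref{task} (Section \ref{self}). We use no selection theorem, stage comparison, or recursion theorem.
\item The upper bounds follow from knowing the suprema and infima of a function on rational intervals (Theorem \ref{pos}, which is \cite[Theorem 2.3]{abyss}).
\item Three of the eight hard operations solve \eqref{task} outright, and the other five do so through a single nested-interval construction (Theorem \ref{neg}, which is \cite[Theorem 2.5]{abyss}). Unlike \cite{abyss}, we need neither an enumeration of $A$ nor the Baire category theorem for R2-open sets from \cite{open}.
\end{itemize}
The proof of the main result ends with Theorem \ref{neg}. We then apply the same lemmas to Cousin's lemma (Theorem \ref{cousin}) and to the basic operations on the other function classes from \cite{abyss} (Section \ref{other}). We do not revisit the remaining side results of that paper, such as those on Urysohn's lemma.

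\begin{rem}[Earlier work]
The closest earlier arguments are those of Normann and Sanders in \cite[Theorem 4.1]{unc} and \cite[Theorem 3.14]{betwixt}. We take two ideas from them: labelling reals by indices, and showing by induction that a computation cannot tell a partial oracle from a total extension. Building an input in transfinitely many steps to defeat an algorithm is also a familiar device; compare the lower bound for Baire realisers in \cite[Theorem 6.6]{open}. Our contribution is the self-referential labelling in Theorem \ref{key}, of which we know no earlier occurrence.

On the analytic side, the function \eqref{spike} comes from \cite{betwixt,abyss}. The fact that it is its own oscillation function, and the reduction to rational arguments for quasi-continuous functions, are from \cite{abyss}. Lemma \ref{baire} is the usual effective Baire category theorem (\cite[II.5.8]{Simpson}). The passage from suprema to continuity points in Lemma \ref{table} is the textbook one, and is used for Baire 1 functions in \cite[\S2.1]{ambi}.
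\end{rem}

\subsection{Preliminaries and definitions}
We recall what is needed about Kleene's schemes (Section \ref{kleene}), the relevant oracles (Section \ref{oracles}), and some notions from analysis (Section \ref{defs}). The metatheory is $\mathsf{ZFC}$.

\subsubsection{Kleene's computability theory}\label{kleene}
The relation $\{e\}(\vec a)\simeq n$ is defined inductively by the deterministic clauses S1-S9 (\cite{Kleene}, \cite[Ch.~5]{LN}), so one may argue by induction on terminating computations. Two features of the definition matter here.
\begin{enumerate}
\item[(I)] An argument $H:\N^{\N}\to\N$ is consulted only through the clause S8:
\[
\{e\}(H,\vec a)\simeq H\big(\lambda k.\{d\}(H,k,\vec a)\big).
\]
Here $d$ is read off from $e$, and the immediate subcomputations are the $\{d\}(H,k,\vec a)$ for $k\in\N$, all of which must terminate.
\item[(II)] If the arguments of a computation are numbers and type two functionals, then the arguments of each subcomputation are numbers and some of the same functionals.
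\end{enumerate}
Beyond this, we use only routine closure properties, such as numerical search and transitivity of relative computability. A functional solving a task need only be defined on the inputs that the task allows.

Reals are named by fast-converging sequences of rationals. For $\alpha\in\N^{\N}$, let $[\alpha]$ be the point of $[0,1]$ named by $\alpha$, or $0$ if there is none. We identify $G:[0,1]\to\N$ with the type two functional $\alpha\mapsto G([\alpha])$. Real-valued functions are given by their action on names, and sets by their characteristic functions.

\subsubsection{Some comprehension functionals}\label{oracles}
The functional $\exists^{2}$ decides whether a given $\alpha\in\N^{\N}$ has a zero. It therefore decides arithmetical statements, recognises and compares reals, and computes suprema and infima of sequences. We allow the values $\pm\infty$ for the latter. The functional $\Su^{2}_{k}$ decides $\Sigma^{1}_{k}$-statements, and $\Su^{2}=\Su^{2}_{1}$ is the Suslin functional. All of these have type two, and any two functionals of type two can be joined into one. The type three functional $\exists^{3}$ decides whether a given type two functional has a zero.

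\subsubsection{Some definitions}\label{defs}
Open sets and balls $B(x,r)$ are taken relative to $[0,1]$. A \emph{basic interval} is a non-empty set $(a,b)\cap[0,1]$ with $a,b\in\Q$. An \emph{RM-open} set is a union of basic intervals, given by a list of these.

For $f:[0,1]\to\R$, we write $C_{f}$ for the set of continuity points. With $I$ ranging over basic intervals, put
\[\textstyle
w_{f}(I):=\sup_{I}f-\inf_{I}f\quad\text{and}\quad \osc_{f}(x):=\inf\{w_{f}(I):x\in I\}.
\]
We call $x\mapsto\osc_{f}(x)$ the \emph{oscillation function}. Its zeros are exactly the points of $C_{f}$.

\section{Main results}
We first treat the task \eqref{task} (Section \ref{self}), then prove the main result (Section \ref{qc}), and finally turn to other function classes (Section \ref{other}).

\subsection{Self-indexing oracles}\label{self}
First of all, we recall the relevant realisers from \cite{betwixt}.
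\begin{defi}
A \emph{Cantor realiser} is a functional that solves \eqref{task}. A \emph{weak} Cantor realiser need only do so when $Y$ maps $A$ bijectively onto $\N$.
\end{defi}

Secondly, the following theorem contains all the computability theory behind the lower bounds.

\begin{thm}\label{key}
For every $F:\N^{\N}\to\N$ there is $G:[0,1]\to\N$ such that
\begin{enumerate}
\item $G$ takes each positive value exactly once, and
\item $G(x)>0$ for every $x\in[0,1]$ that is computable in $F$ and $G$.
\end{enumerate}
\end{thm}
\begin{proof}
A \emph{program} is an expression $\lambda k.\{e\}(\vec a)$ in which each entry of $\vec a$ is a numeral, the variable $k$, the fixed functional $F$, or a symbol for an oracle. There are countably many programs; number them $1,2,3,\dots$.

We allow as the oracle any \emph{partial} function $p$ from $[0,1]$ to $\N$. An S8-call to the oracle at a total $\alpha$ returns $p([\alpha])$ if $[\alpha]\in\dom p$, and has no value otherwise. Let $\varphi_{i}^{p}$ be the partial function on $\N$ computed by program $i$ with oracle $p$. A terminating computation remains one when the oracle is extended, so
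\begin{equation}\label{mono}
p\subset q\ \text{ implies }\ \varphi_{i}^{p}\subset\varphi_{i}^{q}.
\end{equation}
Call $p$ \emph{self-indexing} if its values are positive and
\[
p(x)=i\ \text{ implies that $\varphi_{i}^{p}$ is total and } [\varphi_{i}^{p}]=x.
\]
Such a $p$ is injective, because $i$ determines $x$. The empty function is self-indexing, and by \eqref{mono} so is the union of a chain of self-indexing functions. By Zorn's lemma there is a maximal self-indexing $p$. It satisfies
\begin{equation}\label{closed}
\text{if $\varphi_{i}^{p}$ is total, then }[\varphi_{i}^{p}]\in\dom p.
\end{equation}
Indeed, otherwise we could add the pair $([\varphi_{i}^{p}],i)$ to $p$, and the result would be self-indexing by \eqref{mono}.

Since $p$ is injective, its domain is countable. Extend $p$ to a total $G$ by assigning the unused positive values to distinct new points, and the value $0$ to all remaining points. This gives (a).

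We claim that every terminating computation from $F$, $G$, and numbers also terminates, with the same value, when $p$ replaces $G$. We use induction on the computation; by (II), its subcomputations are of the same kind. By (I), each clause reads the same for $p$ and $G$, except for a call $G(\alpha)$ in S8. In that case $\alpha=\varphi_{i}^{G}$ for some program $i$, and each value $\alpha(k)$ is the result of a subcomputation. The induction hypothesis gives $\varphi_{i}^{p}=\alpha$. By \eqref{closed} we have $[\alpha]\in\dom p$, so $p$ answers the call just as $G$ does. This proves the claim.

Now let $x\in[0,1]$ be computable in $F$ and $G$, say $x=[\varphi_{i}^{G}]$ with $\varphi_{i}^{G}$ total. By the claim, $\varphi_{i}^{p}=\varphi_{i}^{G}$. Hence $x\in\dom p$ by \eqref{closed}, and $G(x)=p(x)>0$.
\end{proof}

\begin{cor}[Normann--Sanders]\label{cantor}
No weak Cantor realiser, and hence no Cantor realiser, is computable in a type two functional.
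\end{cor}
\begin{proof}
Suppose that $F$ computes one, and take $G$ from Theorem \ref{key}. Put $A:=\{x:G(x)>0\}$ and $Y:=\max(G-1,0)$, so that $Y$ maps $A$ bijectively onto $\N$. The output of the realiser on $(A,Y)$ is computable in $F$ and $G$. It therefore lies in $A$, a contradiction.
\end{proof}

\subsection{Quasi-continuity and cliquishness}\label{qc}
We now prove the two halves of the main result. First of all, the definitions are as follows.

\begin{defi}
Let $f:[0,1]\to\R$.
\begin{itemize}
\item $f$ is \emph{quasi-continuous} if for all $x$ and $\varepsilon>0$, each neighbourhood of $x$ contains a non-empty open $V$ with $|f(y)-f(x)|<\varepsilon$ for all $y\in V$.
\item $f$ is \emph{cliquish} if the same holds with the conclusion `$|f(y)-f(z)|<\varepsilon$ for all $y,z\in V$'.
\item A \emph{modulus of quasi-continuity}, resp.\ \emph{of cliquishness}, maps $(x,k,N)$ to rationals $a<b$ such that $(a,b)\subset B(x,2^{-N})$ is such a $V$ for $\varepsilon=2^{-k}$.
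\item A \emph{modulus of continuity} is a map $M:[0,1]\times\N\to\N$ such that $|f(y)-f(x)|<2^{-k}$ whenever $x\in C_{f}$ and $y\in B(x,2^{-M(x,k)})$.
\item The \emph{table} of $f$ is the sequence of pairs $(\inf_{I}f,\sup_{I}f)$, indexed by the basic intervals $I$.
\end{itemize}
\end{defi}
Quasi-continuous functions are cliquish, and so is any $f$ for which $C_{f}$ is dense.

\medskip

Secondly, we need two elementary lemmas.

\begin{lem}\label{baire}
From a sequence $(U_{n})_{n\in\N}$ of dense RM-open sets, one can compute an irrational point of $\bigcap_{n}U_{n}$.
\end{lem}
\begin{proof}
Put $J_{0}:=[0,1]$. Search for a non-degenerate closed rational interval $J_{n+1}\subset J_{n}$ of length less than $2^{-n}$ that omits the $n$-th rational and lies in one of the intervals listed for $U_{n}$. One exists because $U_{n}$ is dense. Output the common point of the $J_{n}$.
\end{proof}

\begin{lem}\label{table}
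From $f:[0,1]\to\R$ and its table, $\exists^{2}$ uniformly computes:
\begin{enumerate}
\item $\osc_{f}$, the set $C_{f}$, RM-open sets $O_{n}(f)$ with $C_{f}=\bigcap_{n}O_{n}(f)$, a modulus of continuity, and $\sup_{[p,q]}f$ for $0\leq p\leq q\leq1$;
\item for cliquish $f$, a modulus of cliquishness and an irrational point of $C_{f}$;
\item for quasi-continuous $f$, a modulus of quasi-continuity.
\end{enumerate}
For cliquish $f$, each $O_{n}(f)$ is dense.
\end{lem}
\begin{proof}
The table yields $w_{f}$, hence $\osc_{f}$ and $C_{f}$. Let $O_{n}(f)$ be the union of the basic $I$ with $w_{f}(I)<2^{-n}$. Let $M(x,k)$ be the least $N$ such that $B(x,2^{-N})$ lies in a basic $I$ with $w_{f}(I)<2^{-k}$, or $0$ if there is none. The supremum on $[p,q]$ is the supremum of $f(p)$, $f(q)$, and the values $\sup_{I}f$ for basic $I\subset[p,q]$. This proves (a).

If $f$ is cliquish, then for each $k$ every ball contains a rational interval $I$ with $w_{f}(I)<2^{-k}$. Searching for one gives a modulus of cliquishness. It also follows that each $O_{k}(f)$ is dense, so Lemma \ref{baire} gives an irrational point of $C_{f}$.

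For (c), search for a rational interval $I\subset B(x,2^{-N})$ with $f(x)-2^{-k}<\inf_{I}f$ and $\sup_{I}f<f(x)+2^{-k}$. One exists by quasi-continuity with $\varepsilon=2^{-k-1}$.
\end{proof}

Thirdly, we obtain the positive half of the main result.

\begin{thm}[{\cite[Theorem 2.3]{abyss}}]\label{pos}
Uniformly in a quasi-continuous $f:[0,1]\to\R$, the functional $\exists^{2}$ computes:
\begin{enumerate}
\item the set $C_{f}$ and a point in it;
\item a sequence of RM-open sets with intersection $C_{f}$;
\item the function $\osc_{f}$;
\item $\sup_{[p,q]}f$ for $0\leq p\leq q\leq 1$;
\item a modulus of continuity;
\item a modulus of quasi-continuity;
\item if $f>0$ everywhere, points $x_{0},\dots,x_{m}$ such that the balls $B(x_{j},f(x_{j}))$ cover $[0,1]$;
\item if $f\geq0$ is Riemann integrable with $\int_{0}^{1}f=0$, a zero of $f$;
\item if $f$ is integrable, a point $x\in(0,1)$ at which $t\mapsto\int_{0}^{t}f$ has derivative $f(x)$.
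\end{enumerate}
\end{thm}
\begin{proof}
Non-empty open sets contain rationals, so quasi-continuity gives
\begin{equation}\label{rat}
(\forall x\in[0,1])(\forall\varepsilon>0)(\exists q\in\Q\cap[0,1])\big(|q-x|<\varepsilon\wedge|f(q)-f(x)|<\varepsilon\big).
\end{equation}
Hence $f$ has the same supremum and infimum on a basic $I$ as on $I\cap\Q$, and $\exists^{2}$ computes the table of $f$. Lemma \ref{table} now gives (a)--(f), as well as a point $x\in C_{f}\cap(0,1)$.

This point serves for (h), since $f(x)>0$ would make the integral positive. It also serves for (i), since $\big|\frac1h\int_{x}^{x+h}f-f(x)\big|\leq\sup_{|t-x|\leq|h|}|f(t)-f(x)|$, which tends to $0$ with $h$.

For (g), apply \eqref{rat} to any $x$ with $\varepsilon=f(x)/2$ to get $|q-x|<f(x)/2<f(q)$. Thus the balls $B(q,f(q))$ with rational centres cover $[0,1]$. By compactness finitely many of them do, and $\exists^{2}$ finds these by searching and comparing endpoints.
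\end{proof}

Fourth, we obtain the negative half.

\begin{thm}[{\cite[Theorem 2.5]{abyss}}]\label{neg}
Fix one of the following items, and let $\Phi$ be a functional that returns it for every cliquish $f:[0,1]\to[0,1]$:
\begin{enumerate}
\item a point of $C_{f}$;
\item the function $(p,q)\mapsto\sup_{[p,q]}f$;
\item a sequence of RM-open sets with intersection $C_{f}$;
\item quasi-continuous $g,h:[0,1]\to\R$ with $f=g+h$;
\item a modulus of continuity;
\item a modulus of cliquishness;
\item if $f$ is Riemann integrable with $\int_{0}^{1}f=0$, a zero of $f$;
\item if $f$ is Riemann integrable, a point $x$ at which $t\mapsto\int_{0}^{t}f$ has derivative $f(x)$.
\end{enumerate}
Then $\Phi$ and $\exists^{2}$ compute a Cantor realiser. Consequently, $\Phi$ is not computable in any type two functional, and in particular not in any $\Su_{k}^{2}$. All this remains true if $\Phi$ receives $\osc_{f}$ as an extra input.
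\end{thm}
\begin{proof}
Given $A$ and $Y$ as in \eqref{task}, define
\begin{equation}\label{spike}
f(x):=\begin{cases}2^{-Y(x)-1}&\text{if }x\in A,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For each $\varepsilon>0$, only finitely many $x$ satisfy $f(x)\geq\varepsilon$. Hence $f$ is cliquish, $f$ is Riemann integrable with $\int_{0}^{t}f=0$ for all $t$, and $\lim_{y\to x,\,y\neq x}f(y)=0$ for all $x$. The last fact gives $\osc_{f}=f$. So the extra input is always available, and
\[
C_{f}=\{x:f(x)=0\}=[0,1]\setminus A.
\]
In cases (a), (g), and (h), the point $\Phi(f)$ is therefore outside $A$, as required.

In the other cases, use $\exists^{2}$ to define $f$ from $A\setminus\Q$ instead of $A$. Now $f$ vanishes and is continuous at every rational, and any \emph{irrational} zero of $f$ lies outside $A$. By Lemma \ref{baire}, it suffices to compute dense RM-open sets $U_{n}$ such that $f$ vanishes on $\bigcap_{n}U_{n}$. Below, $p$ and $q$ range over $\Q\cap[0,1]$.
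\begin{itemize}
\item[(b)] Let $U_{n}$ be the union of the intervals $(p,q)$ with $p<q$ and $\sup_{[p,q]}f<2^{-n}$. It omits only finitely many points, and $f<2^{-n}$ on it.
\item[(c)] Take the sets returned by $\Phi$. Their intersection is the dense set $C_{f}$.
\item[(d)] Interleave the dense sets $O_{n}(g)$ and $O_{n}(h)$, which $\exists^{2}$ computes as in Theorem \ref{pos}. Their intersection is $C_{g}\cap C_{h}\subset C_{f}$.
\item[(e)] Given the modulus $M$, let $U_{n}:=\bigcup_{q}B(q,2^{-M(q,n)})$. It contains all rationals in $[0,1]$. Since $q\in C_{f}$ and $f(q)=0$, we have $f<2^{-n}$ on $U_{n}$.
\item[(f)] Let $U_{n}$ be the union, over all $q$ and $N$, of the intervals that the modulus returns on $(q,n,N)$. It meets every $B(q,2^{-N})$, so it is dense. Each of these intervals contains a rational, where $f$ is $0$, so $f<2^{-n}$ on $U_{n}$.
\end{itemize}
We thus obtain a Cantor realiser in every case. If $\Phi$ were computable in a type two functional, the join of the latter with $\exists^{2}$ would contradict Corollary \ref{cantor}.
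\end{proof}

This completes the proof of the main result. We add that $\exists^{3}$ decides $(\exists x\in I)(f(x)>r)$ and so computes the table of any $f$. By Lemma \ref{table}, it computes functionals as in (a)--(c) and (e)--(h), a point of continuity serving for the last two. For the corresponding remark on (d), which is not part of the theorem, see the discussion after \cite[Theorem 2.5]{abyss}.

\medskip

Finally, Theorem \ref{key} also gives the negative counterpart of Theorem \ref{pos}(g), which concerns Cousin's lemma. The argument in \cite{abyss} takes place inside a special type structure, with a function that is cliquish only from the viewpoint of that structure. We move its measure estimate to the Cantor set, which yields a function that is cliquish outright.

\begin{thm}[{\cite[Theorem 2.7]{abyss}}]\label{cousin}
No functional computable in a type two functional returns, for every cliquish $\Psi:[0,1]\to\R^{+}$, points $x_{0},\dots,x_{m}\in[0,1]$ such that the balls $B(x_{j},\Psi(x_{j}))$ cover $[0,1]$.
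\end{thm}
\begin{proof}
Suppose that $F$ computes such a functional as well as $\exists^{2}$, and take $G$ from Theorem \ref{key}. Let $K$ be the middle-thirds Cantor set with its natural probability measure. Put $\Psi(x):=3^{-G(x)}$ for $x\in K$ and $\Psi(x):=d(x,K)$ otherwise. Then $\Psi$ is positive and computable in $F$ and $G$. It is cliquish because it is continuous off $K$.

The returned points, which we may take to be distinct, are computable in $F$ and $G$. So the numbers $G(x_{j})$ are positive and distinct. The balls centred outside $K$ miss $K$. A ball of radius $3^{-n}$ centred in $K$ meets only one of the $2^{n}$ intervals at stage $n$ of the construction of $K$, so it has measure at most $2^{-n}$. The union thus has measure at most $\sum_{j\leq m}2^{-G(x_{j})}<1$ and does not cover $K$.
\end{proof}

\subsection{Baire classes, semi-continuity, and bounded variation}\label{other}
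The other instances of the abyss in \cite[\S\S2.2--2.4]{abyss} need no further computability theory.

\medskip

First of all, we fix terminology. A \emph{Baire 1 representation} of $f$ is a sequence of continuous functions converging pointwise to $f$, and a \emph{Baire 2 representation} is such a sequence of Baire 1 functions. An \emph{effective Baire 2 representation} is a double sequence of continuous functions with $f=\lim_{n}\lim_{m}f_{n,m}$. We write `usco' for upper semi-continuous. A \emph{modulus of usco} is a positive $\Psi$ such that $f<f(x)+2^{-k}$ on $B(x,\Psi(x,k))$ for all $x$ and $k$. A function of bounded variation ($BV$) is \emph{normalised} if it vanishes at $0$ and is right-continuous on $[0,1)$.

We use two classical facts: usco functions and $BV$-functions are Baire 1, and Baire 1 functions have a dense set of continuity points (\cite{Baire}). All these functions are therefore cliquish.

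\medskip

Secondly, we have the upper bounds. In (a) and (b), Lemma \ref{table} turns the table into the basic operations.

\begin{thm}\label{pos2}
Let $f:[0,1]\to\R$.
\begin{enumerate}
\item $\exists^{2}$ computes the table of $f$ if $f$ is monotone, or normalised $BV$, or given with a Baire 1 representation.
\item $\Su^{2}$ computes the table of $f$ from an effective Baire 2 representation.
\item $\exists^{2}$ computes a point of $C_{f}$ from $f$ and a modulus of usco.
\end{enumerate}
\end{thm}
\begin{proof}
In the first two cases of (a), $f$ has the same supremum and infimum on a basic $I$ as on $I\cap\Q$. In the third case, let $f=\lim_{n}f_{n}$ and $r\in\Q$. Then $\sup_{I}f>r$ if and only if there are a closed rational interval $J\subset I$, a rational $s>r$, and $N\in\N$ such that $\bigcap_{n\geq N}\{x\in J:f_{n}(x)\geq s\}\neq\emptyset$. By compactness and continuity, the latter says that
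\[\textstyle
(\forall L\geq N)\big(\sup_{q\in J\cap\Q}\min_{N\leq n\leq L}f_{n}(q)\geq s\big).
\]
So $\exists^{2}$ decides whether $\sup_{I}f>r$. For infima, consider $-f$.

For (b), the statement $(\exists x\in I)(f(x)>r)$ is $\Sigma_{1}^{1}$ in the values of the $f_{n,m}$ at the rationals, and likewise for $-f$.

For (c), let $U_{n}$ be the union of the basic $I$ for which there is a rational $r\in[0,1]$ with $I\subset B(r,\Psi(r,n))$ and $f\geq f(r)-2^{-n}$ on $I\cap\Q$. As $f$ is usco, the last inequality holds on all of $I$. Hence $w_{f}(I)\leq2^{1-n}$, and $\bigcap_{n}U_{n}\subset C_{f}$. Any basic $J$ with $w_{f}(J)<2^{-n}$ contains such an $I$, namely a small interval around a rational $r\in J$. Since $f$ is cliquish, $U_{n}$ is dense, and Lemma \ref{baire} applies.
\end{proof}

Thirdly, the lower bounds all come from the function \eqref{spike}.\footnote{For moduli of continuity of usco functions, \cite[Theorem 2.14(b)]{abyss} and \cite[Theorem 2.15]{abyss} make opposite assertions. Theorem \ref{neg2} confirms the latter.}

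\begin{thm}\label{neg2}
Theorem \ref{neg} remains true if the inputs are restricted to functions that are both usco and $BV$, hence Baire 1, and come with a Baire 2 representation. Moreover, no type two functional computes any of the following for all such inputs: a modulus of usco, a decomposition as a difference of monotone functions, a Baire 1 representation, or an effective Baire 2 representation.
\end{thm}
\begin{proof}
The function $f$ in \eqref{spike} is usco, since it is non-negative and has limit $0$ at every point. Its variation is at most $2\sum_{n}2^{-n-1}=2$. Let $f_{k}$ agree with $f$ where $f\geq2^{-k}$ and be $0$ elsewhere. Each $f_{k}$ has finite support, so $(f_{k})_{k\in\N}$ is a Baire 2 representation of $f$, computable from $A$ and $Y$. The proof of Theorem \ref{neg} thus applies unchanged.

A modulus of usco can replace $M$ in case (e) of that proof. A difference of monotone functions can replace the sum in case (d), by Theorem \ref{pos2}(a) and Lemma \ref{table}. From either kind of representation, $\Su^{2}$ computes the table of $f$ and hence a point of $C_{f}$. Each time we obtain a Cantor realiser, and Corollary \ref{cantor} applies.
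\end{proof}

We close with a comment on where the gap comes from.

\begin{rem}[Why type two is not enough]
The positive results hold because countably many values, the table, control the operations at hand. The negative results hold because every query of a computation from type two oracles is produced by one of countably many programs, so the input can answer each query with the number of such a program. This fails for $\exists^{3}$: at type three, S8 puts arbitrary elements of $\N^{\N}$ into the argument list, and (II) has no analogue.

Gandy selection gives more than Theorem \ref{key} does, namely a labelling that is itself partially computable in $F$. That extra information is used to build the models in \cite{unc,choice}, but the abyss does not depend on it.
\end{rem}

\end{document}
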